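# A short computer-free proof of Morris's theorems on FC-families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morris classified the FC-families on five points, proved that four 3-subsets or eight 4-subsets of a 6-set force Frankl's conjecture, and deduced the conjecture for nine points. The classification and the theorem on four 3-subsets rest on computer searches. We prove all of these results by hand and from first principles. On five points the search is replaced by one identity and two elementary inequalities.

## 1. Statements and background

All families are finite, and we write 123 for {1,2,3}. Pairs and triples are sets of size 2 and 3. Frankl's conjecture says that every union-closed family with a nonempty member has a point lying in at least half of its members.

A family $\mathcal G$ is **FC** if every union-closed family containing $\mathcal G$ has such a point in $\bigcup\mathcal G$. Let $\langle\mathcal G\rangle$ be the family of all unions of members of $\mathcal G$, including $\emptyset$. Then $\mathcal G$ is FC if and only if $\langle\mathcal G\rangle$ is, and any family containing an FC family is FC.

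A singleton or pair $B$ is FC by itself, because $A\mapsto A\cup B$ injects the members disjoint from $B$ into those containing $B$. Let $FC(k,n)$ be the least $r$ such that any $r$ distinct $k$-subsets of $[n]$ form an FC family.

The following are Theorems 1–3 of Morris [7].

**Theorem A.** *A union-closed family $\mathcal B\subseteq2^{[5]}$ that contains $\emptyset$ but no singleton or pair is FC if and only if, after relabelling, it contains one of the following:*

- (a) *any three triples;*
- (b) 123, 124, 1345;
- (c) 123, 145, 2345;
- (d) 123, 145, 1234, 1235, 1245, 1345;
- (e) 123, 1245, 1345, 2345;
- (f) *all five 4-sets.*

*Each of these generates a minimal ("proper") FC family. In particular, $FC(3,5)=3$ and $FC(4,5)=5$.*

**Theorem B.** *$FC(3,6)=4$ and $7\le FC(4,6)\le8$.*

**Theorem C.** *Frankl's conjecture holds for families on at most nine points.*

### Previous proofs

Poonen [8] characterised FC families by weights and treated three triples in a 4-set. Vaughan [11, 12, 13] treated (f), the configuration 135, 236, 456, and three triples with a common point.

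For sufficiency in Theorem A and for $FC(3,6)\le4$, Morris lists weights and appeals to a computer case analysis that is not printed. His proof of Theorem C also uses the results of Gao and Yu [2] for at most 8 points or at most 32 sets.

Later treatments of these FC families are also computational. Marić, Živković and Vučković [4] use a search verified in Isabelle/HOL. The same authors [3] classified all FC families on six points, which gives $FC(4,6)=7$. Pulaj [9, 10] uses exact integer programming and obtains $FC(3,n)=\lfloor n/2\rfloor+1$ for $n\ge4$. Theorem C has been extended by hand to 10 points [5] and 11 points [1], and by computer to 12 points [6].

### What is new

The proofs are new; the statements are Morris's. I know of no earlier complete proof of Theorem A or of $FC(3,6)=4$ that does not use a computer.

The main step is Lemma 3. It writes the weight of a family as a sum of weights of fixed test families, plus a correction controlled by a superadditive function. Each five-point configuration then needs at most seven inequalities up to symmetry, with no case analysis of the ambient family. Theorem B follows by direct counting, and Theorem C by a one-page argument.

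The weight method and Lemma 1 are Poonen's. The test families, the five non-FC examples and some of the weight vectors appear in [7]. Section 7 uses the weights-and-hypercubes technique of [5, 1]. No outside result is assumed.

## 2. Weights

Fix a family $\mathcal G$ of *generators* with union $V=[n]$, and put $\mathcal B=\langle\mathcal G\rangle$. Call a nonempty union-closed family $\mathcal A\subseteq2^V$ **admissible** if $A\cup B\in\mathcal A$ for all $A\in\mathcal A$ and $B\in\mathcal B$. An admissible family contains $V$. If it contains $\emptyset$, it contains all of $\mathcal B$.

Let $d_i(\mathcal A)$ be the number of members containing $i$ minus the number avoiding $i$, and let $d=(d_i)_{i\in V}$. Given positive numbers $c_i$, put
$$h=\tfrac12\sum_{i\in V}c_i,\qquad w(X)=\sum_{i\in X}c_i-h,\qquad w(\mathcal A)=\sum_{X\in\mathcal A}w(X)=\tfrac12\,c\cdot d(\mathcal A).$$
Note that $d(2^V)=0$.

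**Lemma 1 (Poonen).**

1. *If, for some $c$, every admissible family has nonnegative weight, then $\mathcal G$ is FC.*
2. *If $d(\mathcal A_1)+\dots+d(\mathcal A_N)$ is negative in every coordinate for some admissible families $\mathcal A_k$, repetitions allowed, then $\mathcal G$ is not FC.*

*Proof.* For $Y$ disjoint from $V$, call $\{A\subseteq V:A\cup Y\in\mathcal F\}$ the fibre of $\mathcal F$ over $Y$. The vector $d(\mathcal F)$ is the sum of the vectors of the fibres.

(1) The nonempty fibres of a union-closed $\mathcal F\supseteq\mathcal G$ are admissible. Hence $c\cdot d(\mathcal F)\ge0$, and some $d_i(\mathcal F)\ge0$.

(2) Repeat the list until $N\ge2$ and $d(\mathcal B)+\sum_k d(\mathcal A_k)$ is negative in every coordinate. Take a set $Z=\{z_1,\dots,z_N\}$ of new points. Let $\mathcal F$ have the fibres $\mathcal B$ over $\emptyset$, $\mathcal A_k$ over $Z-z_k$, and $2^V$ over $Z$, and no other members. Then $\mathcal F$ is union-closed, contains $\mathcal B$, and has $d_i(\mathcal F)<0$ for all $i\in V$. ∎

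**Lemma 2.** *Suppose that $\mathcal A$ has minimum weight among admissible families, and that $w(\mathcal A)<0$.*

1. *$\mathcal A$ contains every $(n-1)$-set of $\mathcal B$.*
2. *If the nonempty members of $\mathcal B\setminus\mathcal A$ have total weight at most $h$, then $\mathcal A\cup\mathcal B$ is also admissible of minimum weight.*

*Proof.* (1) If $V-i\in\mathcal B\setminus\mathcal A$, then every member of $\mathcal A$ contains $i$. The family $\mathcal A\cup\{A-i:A\in\mathcal A\}$ is admissible and has the smaller weight $2w(\mathcal A)-c_i|\mathcal A|$.

(2) The family $\mathcal A\cup\mathcal B$ is admissible. If $\mathcal B\setminus\mathcal A$ is nonempty, it includes $\emptyset$, whose weight is $-h$. ∎

## 3. The key lemma

For $X\subseteq V$, let $R(X)$ be the set of points of $X$ that lie in no generator contained in $X$. Thus $X\setminus R(X)\in\mathcal B$. Call $X$ **free** if $R(X)=X$, that is, if $X$ contains no generator. The **test families**
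$$\mathcal T_i=\{X\subseteq V:i\notin R(X)\}$$
are admissible, since $\mathcal T_i$ is generated by $\mathcal G$ and the singletons other than $\{i\}$.

Below, $[\,\cdot\,]$ is 1 if the enclosed statement is true and 0 otherwise.

**Lemma 3.** *Let $\mathcal B\subseteq\mathcal A\subseteq2^V$ with $\mathcal A$ union-closed. Put*
$$M=\{i:\{i\}\notin\mathcal A\},\qquad m(X)=|R(X)\cap M|-[X\notin\mathcal A].$$
*Then $m\ge0$, $m(X)=0$ for $|X|\le1$, and*
$$w(\mathcal A)=\sum_{i\in M}w(\mathcal T_i)+\sum_{X\subseteq V}m(X)w(X).\tag{1}$$
*Moreover, if $P$ and $Q$ are subsets of a free set $X$, then*
$$m(P)+m(Q)\le m(X)\quad\text{if }P\cap Q=\emptyset,\tag{2}$$
$$m(P)+m(Q)\le m(X)+m(Y)\quad\text{if }P\cup Q\subseteq Y\text{ and }P\cap Q=R(Y).\tag{3}$$
*In particular, $m(P)\le m(X)$.*

*Proof.* If $R(X)\cap M=\emptyset$, then $X$ is a union of a member of $\mathcal B$ and singletons of $\mathcal A$, so $X\in\mathcal A$. Hence $m\ge0$. The claim for $|X|\le1$ is immediate.

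By the definition of $m$,
$$\sum_Xm(X)w(X)=\sum_{i\in M}w(2^V\setminus\mathcal T_i)-w(2^V\setminus\mathcal A).$$
This is (1), because $w(2^V)=0$.

Union-closure gives $[P\cup Q\notin\mathcal A]\le[P\notin\mathcal A]+[Q\notin\mathcal A]$, which proves (2) for $X=P\cup Q$. Since $m\ge0$, it follows that $m$ is increasing on free sets. This gives (2) in general, and lets us assume $X=P\cup Q$ in (3).

The terms of (3) that count points of $M$ are then equal on the two sides. So we need
$$[P\in\mathcal A]+[Q\in\mathcal A]\le[X\in\mathcal A]+[Y\in\mathcal A].$$
If one of $P,Q$ is in $\mathcal A$, then so is its union with $Y\setminus R(Y)\in\mathcal B$, and this union is $Y$. If both are in $\mathcal A$, then so is $X$. ∎

Write $t_i=d(\mathcal T_i)$, so that $2w(\mathcal T_i)=c\cdot t_i$. To compute $t_i$, list the sets that contain $i$ but contain no generator through $i$. If there are $s$ of them and $s_j$ contain $j$, then $(t_i)_j=s-2s_j$.

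For example, in (c) with $i=2$, these are the sets $\{2\}\cup S$ with
$$S=\emptyset,\ 1,\ 4,\ 5,\ 14,\ 15,\ 45,\ 145,\ 3,\ 34,\ 35,$$
so $t_2=(3,-11,5,1,1)$.

## 4. The families (a)–(f) are FC

The complements of three triples in $[5]$ form a star, a triangle, a path, or a two-edge path with a disjoint edge. These give rows a0–a3 below, with $V=[4]$ in row a0. The weights are invariant under the symmetries of the generators. Here and later, vectors and sets are listed up to these symmetries.

| Row | Generators | $c$ | $h$ | Test vectors | $c\cdot t_i$ |
|---|---|---|---|---|---|
| a0 | 123, 124, 134 | (1,1,1,1) | 2 | $t_1=(-4,2,2,2)$, $t_2=(3,-5,1,1)$ | 2, 0 |
| a1 | 123, 124, 125 | (3,3,2,2,2) | 6 | $t_1=(-9,7,1,1,1)$, $t_3=(4,4,-12,0,0)$ | 0, 0 |
| a2 | 123, 124, 135 | (4,3,3,2,2) | 7 | $t_1=(-8,4,4,2,2)$, $t_2=(6,-10,2,2,0)$, $t_4=(4,4,0,-12,0)$ | 0, 4, 4 |
| a3 | 123, 124, 345 | (3,3,3,3,2) | 7 | $t_1=(-10,6,2,2,0)$, $t_3=(3,3,-9,3,3)$, $t_5=(0,0,4,4,-12)$ | 0, 6, 0 |
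| b | 123, 124, 1345 | (9,8,7,7,3) | 17 | $t_1=(-9,5,3,3,1)$, $t_2=(6,-10,2,2,0)$, $t_3=(5,3,-11,1,1)$, $t_5=(2,0,2,2,-14)$ | 4, 2, 2, 4 |
| c | 123, 145, 2345 | (4,3,3,3,3) | 8 | $t_1=(-9,3,3,3,3)$, $t_2=(3,-11,5,1,1)$ | 0, 0 |
| d | as in (d) | (4,3,3,3,3) | 8 | $t_1=(-9,3,3,3,3)$, $t_2=(5,-11,3,1,1)$ | 0, 2 |
| e | as in (e) | (4,4,4,3,3) | 9 | $t_1=(-10,4,4,2,2)$, $t_4=(2,2,2,-12,4)$ | 4, 0 |
| f | all 4-sets | (6,6,6,6,6) | 15 | $t_1=(-11,3,3,3,3)$ | 6 |

In every row, all sets of size at least 3 have nonnegative weight. In the rows with $n=5$, the generating triples have total weight at most $h$. So by Lemmas 1 and 2 it suffices to prove $w(\mathcal A)\ge0$ when $\mathcal A\supseteq\mathcal B$.

The last column shows that the first sum in (1) is nonnegative. In the second sum, only pairs can contribute negatively. We offset them using (2) and (3), with the following notation:

- $P\to X$ means $m(P)\le m(X)$;
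- $P,Q\to X$ means (2);
- $P,Q\to X,Y$ means (3).

An entry $r(\cdots)_s$ means that the inequality has $s$ distinct images under the symmetries of the generators, and that each is used $r$ times. Row a0 has no negative pair.

| Row | Negative pairs $P$: $-w(P)$ | Inequalities | Sets used $X$: $w(X)$ |
|---|---|---|---|
| a1 | 13:1, 34:2 | $(13\to1345)_6$, $(34\to134)_6$ | 134:1, 1345:3 |
| a2 | 15:1, 23:1, 24:2, 25:2, 45:3 | $(24\to234)_2$, $(45\to145)_1$, $(24,35\to2345)_1$, $2(23,45\to2345)_1$, $2(15,25\to125,1245)_2$ | 125:2, 145:1, 234:1, 1245:4, 2345:3 |
| a3 | 12:1, 13:1, 34:1, 15:2, 35:2 | $(12\to125)_1$, $(34\to134)_2$, $(13,14\to134,1345)_2$, $(15,35\to135,1235)_4$ | 125:1, 134:2, 135:1, 1235:4, 1345:4 |
| b | 13:1, 23:2, 34:3, 15:5, 25:6, 35:7 | $(13\to134)_2$, $2(23\to234)_2$, $3(34\to134)_1$, $(15\to125)_1$, $(35\to235)_2$, $2(15,35\to135,1235)_2$, $4(25,35\to2345,1235)_2$ | 125:3, 134:6, 135:2, 234:5, 235:1, 1235:10, 2345:8 |
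| c | 12:1, 23:2, 24:2 | $(23\to234)_4$, $(12,24\to124,1245)_8$ | 124:2, 234:1, 1245:5 |
| d | 12:1, 23:2, 24:2 | $(23\to234)_4$, $(12\to124)_8$, $2(24,35\to2345)_2$ | 124:2, 234:1, 2345:4 |
| e | 12:1, 14:2, 45:3 | $(45\to145)_3$, $(12\to124)_6$, $(14,24\to124,1234)_6$ | 124:2, 145:1, 1234:6 |
| f | 12:3 | $(12\to123)_{30}$ | 123:3 |

In each row, every negative pair $P$ occurs on the left at least $-w(P)$ times, and every set $X$ on the right occurs at most $w(X)$ times. In row c, for instance, the pairs 12, 23, 24 occur 1, 2, 2 times, and the sets 124, 234, 1245 occur 2, 1, 2 times.

Adding the inequalities and using $m\ge0$ gives $\sum_X m(X)w(X)\ge0$. By (1), $w(\mathcal A)\ge0$. Hence (a)–(f) are FC.

## 5. Non-FC families, and the end of the proof of Theorem A

By Lemma 1(2), none of the following five families is FC.

| | Generators | Test vectors | $\lambda$ | $\sum_i\lambda_it_i$ |
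|---|---|---|---|---|
| $N_1$ | 123, 145, 1234, 1235, 1245 | $t_1=(-9,3,3,3,3)$, $t_2=(5,-11,3,1,1)$, $t_3=(4,4,-12,0,0)$, $t_4=(5,1,1,-11,3)$ | (76,40,35,34,34) | $-(4,4,4,4,4)$ |
| $N_2$ | 123, 124, 1235, 1245 | $t_1=(-10,6,2,2,0)$, $t_3=(4,4,-12,0,0)$, $t_5=(3,3,1,1,-13)$ | (5,5,2,2,1) | $-(1,1,3,3,13)$ |
| $N_3$ | 123, 1234, 1235, 1245, 1345 | $t_1=(-10,4,4,2,2)$, $t_2=(5,-11,3,1,1)$, $t_4=(4,2,2,-12,2)$ | (17,12,12,6,6) | $-(2,4,4,2,2)$ |
| $N_4$ | 123, 124, 356 | $t_1=(-20,12,4,4,0,0)$, $t_3=(6,6,-18,0,6,6)$, $t_4=(8,8,0,-24,0,0)$, $t_5=(0,0,8,0,-24,8)$ | (7,7,5,3,2,2) | $-(2,2,2,16,2,2)$ |
| $N_5$ | the six 4-subsets of $[6]$ containing 12 | $t_1=(-21,11,3,3,3,3)$, $t_3=(7,7,-25,1,1,1)$ | (3,3,1,1,1,1) | $-(2,2,4,4,4,4)$ |

Let $\mathcal B$ be as in Theorem A, and suppose that it contains no copy of (a)–(f). By (a), it has at most two triples. So one of the following holds.

- **(I)** It has two triples and at most three 4-sets, each containing one of the triples. For the triples 123, 124 this follows from (b). For 123, 145 it follows from (c) and (d).
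- **(II)** It has at most one triple, and it omits some 4-set that contains no triple of $\mathcal B$. This follows from (e) and (f).

After relabelling, a family of type (I) lies in $\langle N_1\rangle$ or $\langle N_2\rangle$, and one of type (II) lies in $\langle N_3\rangle$. So $\mathcal B$ is not FC.

For minimality, let $\mathcal G$ be one of (a)–(f). A proper union-closed subfamily of $\langle\mathcal G\rangle$ containing $\emptyset$ must omit a generator. The only triples of $\langle\mathcal G\rangle$ are generators, and its 4-sets are generators or unions of two triples. Deleting a triple in (a), or a generating 4-set in (b)–(d), therefore leaves a family of type (I). Every other deletion of a generator leaves one of type (II). This proves Theorem A. ∎

## 6. Six points: proof of Theorem B

The families $N_4$ and $N_5$ give the lower bounds. For the upper bounds let $V=[6]$, write $n_k$ for the number of $k$-sets in $\mathcal A$, and put
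$$K=\sum_{X\in\mathcal A}(|X|-3)=3(n_6-n_0)+2(n_5-n_1)+(n_4-n_2).$$

### Four triples

If some point lies in at most one of the triples, Theorem A(a) applies. Otherwise every point lies in exactly two, and there are two configurations, according to whether two triples share a pair.

Take all $c_i=1$, so that $w(\mathcal A)=K$ and $h=3$. In both configurations $\mathcal B$ has at most two 4-sets. So by Lemma 2 we may assume $\mathcal A\supseteq\mathcal B$.

**The triples 123, 124, 356, 456.** Taking unions with members of $\mathcal B$ sends the singletons $1,\dots,6$ to 13456, 23456, 12356, 12456, 12345, 12346 respectively. Hence $n_5\ge n_1$. The following table lists every pair and every 4-set exactly once.

| $P,\ Q,\ S$ | $Y,\ Z,\ P\cup S$ |
|---|---|
| 13, 15, 45 | 1356, 1245, 1345 |
| 14, 16, 36 | 1456, 1236, 1346 |
| 24, 25, 35 | 2456, 1235, 2345 |
| 23, 26, 46 | 2356, 1246, 2346 |
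| 12, 34, 56 | 1234, 3456, 1256 |

Again by unions with members of $\mathcal B$, either of $P,Q$ in $\mathcal A$ forces $Y\in\mathcal A$, and either of $Q,S$ forces $Z\in\mathcal A$. Also $P$ and $S$ together force $P\cup S$. So in each row $\mathcal A$ has at least as many 4-sets as pairs, and $K\ge0$.

**The triples 123, 145, 246, 356.** Here $n_5=6$. Call the pairs 16, 25, 34 *opposite*.

Any other pair meets two generators in exactly one point, and so forces two 4-sets that contain a generator. Each such 4-set arises in this way from exactly two non-opposite pairs. Further, $k$ opposite pairs force $\binom k2\ge k-1$ free 4-sets. Hence $n_4\ge n_2-1$.

So $K>0$ unless $n_1=6$. In that case $\mathcal A=2^V$ and $K=0$.

### Eight 4-sets

Let $H$ be the graph whose eight edges are the complements of the generators. A vertex of degree 5 gives configuration (f), so assume that all degrees are at most 4.

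Let $L$ be the set of vertices of degree at most 1. For $v\notin L$ we have $V-v\in\mathcal B$. Counting edges shows that $|L|\le2$, and that if $|L|=2$, then $H$ is a $K_4$ with pendant edges at two different vertices.

Take $c_v=11$ for $v\in L$ and $c_v=9$ otherwise. Let $\alpha$ count the members of $\mathcal A$ containing $L$, and $\beta$ those disjoint from $L$. Then
$$w(\mathcal A)=9K+D,\qquad D=\sum_{v\in L}d_v(\mathcal A)=|L|(\alpha-\beta)\ge-32.$$
Suppose that $\mathcal A$ is admissible of minimum weight and $w(\mathcal A)<0$. By Lemma 2, $n_5\ge6-|L|\ge4$.

If a generator is absent from $\mathcal A$, its complement meets every member of $\mathcal A$. At most one singleton and at most five pairs can meet each of three given pairs. So three absent generators would give $K\ge3+6-5=4$ and $w(\mathcal A)>0$. Two generators weigh less than $h$ together, so by Lemma 2 we may assume $\mathcal A\supseteq\mathcal B$.

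Then $n_4\ge8$, and $n_1\le5$ because $\mathcal A\ne2^V$. Counting members of $\mathcal B$ of sizes 4, 5 and 6 gives
$$\alpha\ge7+5+1=13\ \text{ if }|L|=1,\qquad \alpha\ge6+4+1=11\ \text{ if }|L|=2.$$

An absent 4-set has a point whose three pairs inside that set are all absent. So if only $k\le4$ pairs are absent, at most $\binom k3\le k$ of the 4-sets are. Therefore
$$n_2\le\max(10,n_4),\qquad\text{and in particular}\qquad n_4-n_2\ge-2.\tag{4}$$

**Suppose that $n_5=6$.** Then $K\ge0$, so $D<0$, and so $\{v\}\notin\mathcal A$ for some $v\in L$. Either $n_1\le4$, or $\mathcal A\supseteq2^{V-v}$ and $n_4\ge5+7$. In both cases (4) gives $K\ge2$, so $D\le-19$.

For $|L|=2$ we have $D\ge2(11-16)$. Hence $|L|=1$, $\alpha=13$ and $\beta=32$. But then $n_2=10$, $n_4=12$ and $K=4$, so $w(\mathcal A)>0$, a contradiction.

**Suppose that $V-v\notin\mathcal A$ for some $v$.** Then $v\in L$. The union of the members avoiding $v$ misses a second point $u$, so every member containing $u$ contains $v$.

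- *If $n_1=5$*, then $\mathcal A\supseteq2^{V-u}$. At most six generators contain $u$, so $u\notin L$ and $D\ge d_v(\mathcal A)$. The members containing $u$ include at least four generators, at least four 5-sets obtained from them by adding a singleton, and $V$. Hence $d_v(\mathcal A)\ge9$, $n_4\ge9$ and $n_5\ge5$. Thus $D\ge9$, and $K\ge-1$ by (4).
- *If $n_1\le4$ and $|L|=1$*, then $K\ge2+n_4-n_2\ge0$. The members avoiding $v$ lie in a 4-set, so $\beta\le16$ and at most six of them are pairs. If $n_2\le9$, then $K\ge1$ and $D\ge-3$. Otherwise $\alpha\ge13+4$ and $D>0$.
- *If $n_1\le4$ and $|L|=2$*, then $uv$ is a pendant edge of $H$, since the generator avoiding $v$ also avoids $u$. So $\beta\le8$ and $D>0$. If $n_5=5$, then $K\ge0$ by (4). If $n_5=4$, the same restriction holds at the other pendant edge. Then $n_2\le6+2\le n_4$, and again $K\ge0$.

In each case $w(\mathcal A)\ge0$, a contradiction. Lemma 1 completes the proof of Theorem B. ∎

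## 7. Nine points: proof of Theorem C

Let $\mathcal F$ be a counterexample with union $V$. Adding $\emptyset$ and duplicating points, we may assume that $\emptyset\in\mathcal F$ and $|V|=9$. The family $\mathcal F$ has no FC subfamily, and in particular no singleton or pair. Since every $d_i(\mathcal F)\le-1$, every choice of weights gives
$$w(\mathcal F)\le-h.\tag{5}$$

Given $B\in\mathcal F$, divide the members $X$ of $\mathcal F$ into classes according to $Y=X\setminus B$, and put $y=|Y|$. Each nonempty class contains its *top* $Y\cup B$. We bound the weights of the nonempty classes.

**Suppose that $\mathcal F$ contains a triple $B$.** Take $c_i=2$ on $B$ and $c_i=1$ elsewhere. Then $h=6$ and $w(X)=2|X\cap B|+y-6$, so the top has weight $y$.

- The class with $y=0$ weighs $-6$, and the class with $y=6$ weighs at least 6.
- For $y=1,2$, the negative members are triples of weight $-y$. By Theorem A(a) a class has at most one, so its weight is nonnegative.
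- For $y=4,5$, only $Y$ can be negative, so the class weighs at least $2y-6>0$.
- For $y=3$, the possible weights are $3,1,-1,-3$. Any $k$ members of weight $-1$ force $\binom k2\ge k-1$ members of weight 1. So the class weighs at least $2-3[Y\in\mathcal F]$.

By Theorem B, at most three triples of $\mathcal F$ lie in the 6-set $V\setminus B$. Hence $w(\mathcal F)\ge-3$, contradicting (5).

**Suppose that $\mathcal F$ contains no triple.** Take all $c_i=2$, so that $h=9$ and $w(X)=2|X|-9$. The weights of $\emptyset$ and $V$ cancel, and the only other negative members are 4-sets, of weight $-1$. By (5) there is a 4-set $B\in\mathcal F$.

- The classes with $y=0$ and $y=5$ together weigh at least $-1$.
- For $y=1,3,4$, a class has at most four 4-sets, and its top weighs $2y-1$. So it weighs at least $-3$ if $y=1$, and is positive otherwise.
- For $y=2$, let the class have $p$ members of size 4 and $q$ of size 5. Each of its 4-sets lies in two of the four possible 5-sets. A present 5-set contains at most three of these 4-sets, and an absent one at most one. So $2p\le3q+(4-q)$, and the class weighs at least $3+q-p\ge1$.

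If $k$ classes with $y=1$ are nonempty, then so are at least $\binom k2$ classes with $y=2$. Hence
$$w(\mathcal F)\ge-1-3k+\binom k2\ge-7,$$
again contradicting (5). ∎
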